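\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{note}{Note}[section]
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}\mathbb{F}}
\newcommand{\Sp}{\operatorname{Span}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\HH}{\hat{\mathcal H}}

\title{On the classification of 2-generated axial algebras\\ of Majorana type without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The classification of 2-generated axial algebras of Majorana (Monster) type is extended to algebras which need not be commutative. The field is arbitrary, and no automorphism exchanging the generators is assumed. Except for the type $(2,\frac12)$ in characteristic 5, every noncommutative algebra has dimension at most 4 and belongs to one of five explicit families. For the exceptional type, every cyclic module over the free associative algebra of rank two occurs as a commutator ideal.
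\end{abstract}

\section{Introduction}
S.\ Sakuma \cite{s07} determined the Griess algebras generated by two Ising vectors. His theorem was carried over to Majorana algebras in \cite{ipss} and to axial algebras in \cite{hrs13}. F.\ Rehren \cite{r14} then replaced the eigenvalues $\frac14,\frac1{32}$ by parameters $\xi,\eta$. The resulting algebras are said to be of \textit{Majorana type}, or of \textit{Monster type}.

T.\ Yabe \cite{y20} classified the 2-generated algebras of this type under three assumptions: the algebra is commutative, it has a \textit{flip} (an automorphism exchanging the generators), and the characteristic is neither 2 nor 5. C.\ Franchi and M.\ Mainardis \cite{fm} settled characteristic 5, where a cover $\HH$ of the Highwater algebra appears. The quotients of the algebras obtained are described in \cite{fmm,mm}. After the partial results \cite{fms1,fms2,t}, the flip was removed by C.\ Franchi, M.\ Mainardis, J.\ McInroy and M.\ Turner \cite{fmmt}; see \cite{gs} for an account. Thus the commutative algebras are known in every characteristic other than 2.

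Commutativity has been removed for the smaller class of algebras of Jordan type \cite{hrs15} by L.\ Rowen and Y.\ Segev \cite{rs1,rs2}. In their setting an eigenvalue becomes a pair of scalars, one for each side. In \cite{rs3} they allow several such pairs under a fusion rule modelled on the Jordan one. To our knowledge, the Majorana fusion rule has not been treated in this way.

In the present paper, we remove commutativity for Majorana type, over every field and without a flip. There are two different problems. If the left and right eigenvalues differ, new algebras appear, and we list all of them. If they agree, the axes commute with every element, but two products of axes need not commute with each other. We prove that the algebra is nevertheless commutative unless $\ch=5$ and $(\xi,\eta)=(2,\frac12)$. In that case we show that the classification problem contains that of all cyclic modules over a free algebra.

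The commutative classification is not reproved here, and our proofs do not use it. They use only the results on Jordan type in Lemma \ref{hall} and, for the exceptional examples, the algebra $\HH$.

Section 2 contains the definitions and basic lemmas, and Section 3 lists the noncommutative algebras. In Section 4 we state the results and divide the proof into steps, which are carried out in Section 5.

\section{Axial algebras of Majorana type}
Let $\F$ be any field. Algebras are not assumed to be commutative or associative, and $[u,v]=uv-vu$.

\subsection{Two-sided axes}
For $\gamma=(\gamma_L,\gamma_R)\in\F^2$, put
\[
\sigma(\gamma)=\gamma_L+\gamma_R,\qquad \delta(\gamma)=\gamma_L-\gamma_R,\qquad \gamma^{\op}=(\gamma_R,\gamma_L).
\]
We identify $t\in\F$ with $(t,t)$. For an element $a$ of an algebra $M$, set
\[
M(a,\gamma)=\{w\in M\mid aw=\gamma_Lw,\ wa=\gamma_Rw\}.
\]
Fix $\xi,\eta\in\F^2$ such that $0,1,\xi,\eta$ are distinct. A nonzero idempotent $a$ is an \textit{axis} of type $(\xi,\eta)$ if the following hold.
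\begin{itemize}
\item[(1)] $M=M(a,1)\oplus M(a,0)\oplus M(a,\xi)\oplus M(a,\eta)$.
\item[(2)] $M(a,1)=\F a$.
\item[(3)] $M(a,\alpha)M(a,\beta)\subset\bigoplus_{\gamma\in\alpha\star\beta}M(a,\gamma)$ for all $\alpha,\beta$, with $\star$ as in Table \ref{fusion}.
\end{itemize}
An algebra generated by such axes is an \textit{axial algebra of Majorana type} $(\xi,\eta)$. The type is \textit{central} if $\delta(\xi)=\delta(\eta)=0$. The commutative algebras of central type are those considered in \cite{y20,fmmt}.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
$\star$&1&0&$\xi$&$\eta$\\ \hline
1&1&$\emptyset$&$\xi$&$\eta$\\
0&$\emptyset$&0&$\xi$&$\eta$\\
$\xi$&$\xi$&$\xi$&$\{0,1\}$&$\eta$\\
$\eta$&$\eta$&$\eta$&$\eta$&$\{0,1,\xi\}$
\end{tabular}
\caption{The fusion rule.}\label{fusion}
\end{table}

A subspace $U$ is \textit{$a$-stable} if $aU+Ua\subset U$. Such a subspace contains the four components of each of its elements. Hence an axis remains an axis in any subalgebra containing it, and in any quotient where it is nonzero.

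We write $\varphi_a(w)a$ for the component of $w$ in $\F a$. The elements of the subalgebra $\F a\oplus M(a,0)\oplus M(a,\xi)$ are called \textit{even}. If $\ch\neq2$, the \textit{Miyamoto involution} $\tau_a$ is the automorphism which fixes the even elements and negates $M(a,\eta)$. It preserves every $a$-stable subspace.

\begin{lemma}\label{sep}
Let $a$ be an axis, and let $v=\lambda a+n+x+y$ with $n\in M(a,0)$, $x\in M(a,\xi)$ and $y\in M(a,\eta)$. Let $u\in M(a,0)\cup M(a,\xi)$.
\begin{itemize}
\item[\rm(1)] If an $a$-stable subspace contains $u$ and $vu$, then it contains $nu$, $xu$ and $yu$. The same holds with the factors reversed.
\item[\rm(2)] If $u$ commutes with $a$ and $v$, then it commutes with $n$, $x$ and $y$.
\end{itemize}
\end{lemma}
\begin{proof}
The products $nu,xu,yu$ lie, in some order, in the three subspaces $\F a\oplus M(a,0)$, $M(a,\xi)$ and $M(a,\eta)$. The products $un,ux,uy$ lie in them in the same order. Now take components.
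\end{proof}

\subsection{Decomposition of the generators}
Let $M$ be generated by two axes $a$ and $b$. Decompose each of them with respect to the other:
\[
b=\lambda a+n+x+y,\qquad a=\mu b+n'+x'+y'.
\]
Here $n,x,y$, and likewise $n',x',y'$, have the eigenvalues $0,\xi,\eta$. Set $W=\Sp\{a,n,x,y\}$ and $W'=\Sp\{b,n',x',y'\}$. Both spaces contain $a$ and $b$, and
\begin{align}
ab&=\lambda a+\xi_Lx+\eta_Ly=\mu b+\xi_Rx'+\eta_Ry',\label{ab}\\
ba&=\lambda a+\xi_Rx+\eta_Ry=\mu b+\xi_Lx'+\eta_Ly',\label{ba}\\
[a,b]&=\delta(\xi)x+\delta(\eta)y=-\delta(\xi)x'-\delta(\eta)y'.\label{comm}
\end{align}

\begin{lemma}\label{W}
\begin{itemize}
\item[\rm(1)] If $W$ is $b$-stable, then $M=W$.
\item[\rm(2)] If $a$ and $b$ commute with all elements of $M$, then $n,x,y$ commute with one another. If moreover $\ch=2$, then $x=y=0$ and $M\cong\F$ or $\F\oplus\F$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{sep}(1), every product of two of $a,n,x,y$ other than $y^2$ lies in $W$. So does $y^2=by-(\lambda a+n+x)y$.

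(2) The first assertion follows from Lemma \ref{sep}(2). In characteristic 2 it gives $b=b^2=\lambda^2a+n^2+x^2+y^2$. The $\eta$-component shows that $y=0$, and then the $\xi$-component shows that $x=0$. Likewise $x'=y'=0$. So $ab=\lambda a=\mu b$, and $a=b$ or $ab=0$.
\end{proof}

\subsection{Some useful elements for central types}\label{useful}
In this subsection the type is central and $\ch\ne2$. Every axis then commutes with every element.

Put $a_0=a$, $a_1=b$ and $\rho=\tau_b\tau_a$. Define $a_{2i}=\rho^i(a_0)$, $a_{2i+1}=\rho^i(a_1)$, $\tau_t=\tau_{a_t}$ and $G=\langle\tau_0,\tau_1\rangle$. Then $\tau_t\in G$ and $\tau_t(a_i)=a_{2t-i}$. Each pair $(a_t,a_{t+1})$ generates $M$. Therefore a statement proved at $a_0$ also holds \textit{at $a_t$}, that is, with all indices of axes shifted by $t$.

For $i\geq1$ and $l\in\Z$, set
\[
p_{i,l}=a_la_{l+i}-\eta(a_l+a_{l+i}).
\]
This element is fixed by $\tau_l$ and $\tau_{l+i}$. It follows that $p_{i,l}$ depends only on $l$ modulo $i$, and that $\tau_t(p_{i,l})=p_{i,2t-l}$. In particular, $p_1=p_{1,0}$, $p_{2,0}$ and $p_{2,1}$ are fixed by $G$.

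Write $w_\xi$ for the component of $w$ in $M(a_0,\xi)$. Let $a_i=\lambda_ia_0+n_i+x_i+y_i$ be the decomposition with respect to $a_0$, and put $r_i=\frac12(a_i+a_{-i})$. Then
\begin{equation}\label{rp}
r_i=\lambda_ia_0+n_i+x_i,\qquad p_{i,0}=((1-\eta)\lambda_i-\eta)a_0-\eta n_i+(\xi-\eta)x_i.
\end{equation}
Consequently
\begin{align}
\xi x_i&=p_{i,0}+\eta r_i-(\lambda_i-\eta)a_0,\label{xi}\\
a_0p_{i,0}&=(\xi-\eta)(p_{i,0}+\eta r_i)+\big((1-\xi)\lambda_i+\eta(\xi-\eta-1)\big)a_0.\label{ap}
\end{align}
Identities of the following kind are basic in the commutative case \cite{s07,ipss,r14,y20}. They survive in our setting because of Lemma \ref{sep}.

\begin{lemma}\label{ident}
For $i,j\geq1$, put $T_{ij}=\frac12(r_ip_{j,0}+r_jp_{i,0})$. Modulo $\Sp\{a_0,x_i,x_j\}$,
\begin{align}
2(T_{ij})_\xi&\equiv(\xi-2\eta)(r_ir_j)_\xi,\label{I}\\
p_{i,0}p_{j,0}&\equiv(\xi-2\eta)T_{ij}+\eta(\xi-\eta)r_ir_j-\tfrac{\xi^2}{2}(r_ir_j)_\xi.\label{II}
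\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{sep}(2), the elements $n_i,x_i,n_j,x_j$ commute. Put $Y=n_ix_j+x_in_j$, which lies in $M(a_0,\xi)$. By \eqref{rp},
\begin{align*}
r_ir_j&\equiv n_in_j+x_ix_j+Y,\\
T_{ij}&\equiv-\eta n_in_j+(\xi-\eta)x_ix_j+\tfrac{\xi-2\eta}2Y,\\
p_{i,0}p_{j,0}&\equiv\eta^2n_in_j+(\xi-\eta)^2x_ix_j-\eta(\xi-\eta)Y.
\end{align*}
Since $n_in_j$ and $x_ix_j$ have no $\xi$-component, both congruences follow.
\end{proof}

\section{List of noncommutative algebras}
In each algebra below, the given products show that $a$ is an axis. The subalgebra generated by $a$ and $b$ contains the components of $b$, and is therefore the whole algebra. To prove that $b$ is an axis, we give an automorphism sending an axis to $b$.

\subsection{The algebras of Jordan type}
Let $\theta\in\F\setminus\{0,1\}$. A commutative algebra generated by axes whose only eigenvalues are $1,0,\theta$, with $\theta\star\theta=\{0,1\}$, is of \textit{Jordan type} $\theta$.

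\begin{lemma}[{\cite[Section 4]{hrs15}}]\label{hall}
Let $\ch\neq2$. Let $J$ be of Jordan type $\theta$, generated by axes $a,c$, and not isomorphic to $\F$ or $\F\oplus\F$. Put
\[
\lambda=\varphi_a(c),\qquad q=ac-\theta(a+c),\qquad \pi=(1-\theta)\lambda-\theta.
\]
Then $\varphi_c(a)=\lambda$, $J=\Sp\{a,c,q\}$, and $qw=\pi w$ for all $w\in J$. Moreover $\theta=\frac12$ or $\lambda=\frac\theta2$, and $q=0$ if $\dim J=2$.

Conversely, if $\theta=\frac12$ or $\lambda=\frac\theta2$, these products define an algebra $J(\theta,\lambda)$ of Jordan type $\theta$ with basis $a,c,q$.
\end{lemma}

\subsection{Algebras $\N_1(\gamma)$ and $\N_2(\xi,\eta)$}
Let $\gamma\in\{\xi,\eta\}$ satisfy $\sigma(\gamma)=1$ and $\delta(\gamma)\neq0$. The algebra $\N_1(\gamma)$ has basis $a,z$, with
\[
a^2=a,\qquad z\in M(a,\gamma),\qquad z^2=0,\qquad b=a+z.
\]
The automorphism is $a\mapsto b$, $z\mapsto z$.

Next suppose that $\sigma(\eta)=1$, and that either $\sigma(\xi)=1$ or $\delta(\xi)=\delta(\eta)\neq0$. The algebra $\N_2(\xi,\eta)$ has basis $a,x,y$, with
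\begin{itemize}
\item $a^2=a$, $x\in M(a,\xi)$ and $y\in M(a,\eta)$;
\item $x^2=xy=yx=0$ and $y^2=(1-\sigma(\xi))x$;
\item $b=a+x+y$.
\end{itemize}
If $\sigma(\xi)=1$, the automorphism is $a\mapsto b$, $x\mapsto x$, $y\mapsto y$. Otherwise $1-\sigma(\xi)=2(\eta_L-\xi_L)=2(\eta_R-\xi_R)$, and it is $a\mapsto b$, $x\mapsto x$, $y\mapsto y+2x$.

\subsection{Algebra $\N_3(\xi)$ and its quotient}
Suppose that $\sigma(\xi)=1$ and $\eta=\xi^{\op}$. The algebra $\N_3(\xi)$ has basis $a,e,x,y$, with
\begin{itemize}
\item $a^2=a$, $e^2=e$ and $ae=ea=0$;
\item $x\in M(a,\xi)\cap M(e,\eta)$ and $y\in M(a,\eta)\cap M(e,\xi)$;
\item $x^2=y^2=xy=yx=0$;
\item $b=e+x+y$.
\end{itemize}
The map $a\mapsto b$, $e\mapsto a-x-y$, $x\mapsto y$, $y\mapsto x$ is a flip. It exchanges the ideals $\F x$ and $\F y$. The quotient by either ideal is denoted by $\N_3(\xi)^\times$. This quotient has no flip, since only one of its generators has a $\xi$-eigenvector.

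\subsection{Algebra $\N_4(\theta,\lambda,\gamma)$}
Let $\ch\ne2$ and $\{\theta,\gamma\}=\{\xi,\eta\}$, where $\theta\in\F$, $\sigma(\gamma)=1$ and $\delta(\gamma)\neq0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\lambda=1$ and $\theta\in\{\frac12,2\}$;
\item[(ii)] $\theta=\xi=\frac12$ and $\lambda\in\F$ is arbitrary.
\end{itemize}
The algebra $\N_4(\theta,\lambda,\gamma)$ is $J(\theta,\lambda)\oplus\F z$, where $J(\theta,\lambda)$ is a subalgebra and
\begin{itemize}
\item $z\in M(a,\gamma)\cap M(c,\gamma)$ and $z^2=0$;
\item $qz=(\pi+(2\theta-1)\gamma_R)z$ and $zq=(\pi+(2\theta-1)\gamma_L)z$;
\item $b=c+z$.
\end{itemize}
For $w\in J(\theta,\lambda)$, write $wz=f_L(w)z$ and $zw=f_R(w)z$. Let $g$ be the linear form with $g(a)=g(c)=1$ and $g(q)=1-2\theta$. Then
\begin{equation}\label{der}
g(vw)=f_L(v)g(w)+g(v)f_R(w)\qquad(v,w\in J(\theta,\lambda)).
\end{equation}
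Indeed, in case (i) the form $g$ is multiplicative, $f_L=\gamma_Lg$ and $f_R=\gamma_Rg$. In case (ii) we have $g(q)=0$ and $f_L(q)=f_R(q)=\pi$, and \eqref{der} is immediate on the basis.

If $\gamma=\eta$, then $a$ and $c$ are clearly axes. If $\gamma=\xi$, we also need their $\eta$-eigenvectors to annihilate $z$. This holds because we are in case (i), and the multiplicative form $g$ vanishes on these eigenvectors. By \eqref{der}, the map $w\mapsto w+g(w)z$, $z\mapsto z$ is an automorphism, and it sends $c$ to $b$.

\subsection{Algebra $\N_5(\xi)$}
Let $\ch\neq2$, $\eta=\frac12$, $\sigma(\xi)=\frac12$ and $\delta(\xi)\ne0$. The algebra $\N_5(\xi)$ has basis $a,e,x,y$, with
\begin{itemize}
\item $a^2=a$, $e^2=e$ and $ae=ea=0$;
\item $x\in M(a,\xi)\cap M(e,\xi)$ and $y\in M(a,\frac12)\cap M(e,\frac12)$;
\item $x^2=xy=yx=0$ and $y^2=\frac14(a+e)+\frac12x$;
\item $b=\frac12(a+e)+x+y$.
\end{itemize}
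Here $(b-y)^2=y^2$ and $(b-y)y=y(b-y)=\frac12y$. Using these equations, one checks that the basis $b,\ b-2y,\ -x,\ \frac12(a-e)$ has the same multiplication table as $a,e,x,y$.

\section{Main result}
\begin{theorem}\label{main}
Let $\F$ be any field, and let $M$ be an axial algebra of Majorana type $(\xi,\eta)$ generated by two axes. Exclude the case where $\ch=5$ and $(\xi,\eta)=(2,\frac12)$. Then $M$ is commutative or is isomorphic to an algebra in Table \ref{list}. Conversely, every algebra in the table is a noncommutative 2-generated axial algebra of Majorana type $(\xi,\eta)$.
\end{theorem}

\begin{table}[h]
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}\hline
$\dim$&Algebra&Conditions\\ \hline
2&$\N_1(\gamma)$&$\gamma\in\{\xi,\eta\}$, $\sigma(\gamma)=1$, $\delta(\gamma)\ne0$\\ \hline
3&$\N_2(\xi,\eta)$&$\sigma(\eta)=1$, and $\sigma(\xi)=1$ or $\delta(\xi)=\delta(\eta)\neq0$\\
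3&$\N_3(\xi)^\times$&$\sigma(\xi)=1$, $\eta=\xi^{\op}$\\ \hline
4&$\N_3(\xi)$&$\sigma(\xi)=1$, $\eta=\xi^{\op}$\\
4&$\N_4(\xi,\lambda,\eta)$&$\ch\neq2$, $\sigma(\eta)=1$, $\delta(\eta)\ne0$, and $\xi=\frac12$ or $(\xi,\lambda)=(2,1)$\\
4&$\N_4(\eta,1,\xi)$&$\ch\neq2$, $\sigma(\xi)=1$, $\delta(\xi)\ne0$, $\eta\in\{\frac12,2\}$\\
4&$\N_5(\xi)$&$\ch\ne2$, $\sigma(\xi)=\frac12$, $\delta(\xi)\neq0$, $\eta=\frac12$\\ \hline
\end{tabular}
\caption{The noncommutative 2-generated axial algebras of Majorana type.}\label{list}
\end{table}

The commutative algebras are classified in \cite{hrs15,y20,fm,fmmt} when $\ch\ne2$. When $\ch=2$, they are $\F$ and $\F\oplus\F$ by Lemma \ref{W}. So Theorem \ref{main} completes the classification outside the excluded case. We do not classify that case. The next theorem shows that it has no comparable list.

\begin{theorem}\label{wild}
Let $\ch=5$, and let $L$ be a proper left ideal of the free associative algebra $A=\F\langle t_1,t_2\rangle$. There is a noncommutative 2-generated axial algebra $M_L$ of Majorana type $(2,\frac12)$, with a flip, such that:
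\begin{itemize}
\item[\rm(1)] the ideal generated by the commutators is a copy of $A/L$, on which $p_{1,0}$ and $p_{2,0}$ act as $t_1$ and $t_2$, and the quotient by this ideal is $\HH$;
\item[\rm(2)] if an isomorphism $M_L\to M_{L'}$ preserves the ordered pair of generators, then $L=L'$.
\end{itemize}
\end{theorem}

Theorem \ref{main} also has a consequence for any number of generators.

\begin{corollary}\label{many}
Suppose that $(\xi,\eta)$ is not central, that $\sigma(\xi)\neq1\ne\sigma(\eta)$, and, if $\ch\neq2$, that $(\sigma(\xi),\eta)\neq(\frac12,\frac12)$. Then every axial algebra of Majorana type $(\xi,\eta)$ is commutative, and is associative or of Jordan type.
\end{corollary}

\begin{note}
The algebras $\N_1(\gamma)$ and $\N_3(\xi)^\times$ are the two noncommutative examples of \cite{rs1}. The algebras $\N_3(\xi)$, $\N_2(\xi,\eta)$ with $\sigma(\xi)=1$, and $\N_4(\theta,1,\gamma)$ also obey a fusion rule of Jordan shape with two pairs of eigenvalues. They may therefore overlap with the examples of \cite{rs3}, and we claim no priority for them individually. Unlike Rowen and Segev, we require the two generators to have the same type, as in \cite{y20,fmmt}.
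\end{note}

\begin{note}
The algebras $\N_2(\xi,\eta)$ with $\sigma(\xi)\neq1$ and $\N_5(\xi)$ are noncommutative deformations of $\mathrm{III}(\xi,\frac12,-3)^\times$ and $\mathrm{IV}_1(\frac14,\frac12)^\times$ of \cite{y20}.
\end{note}

The converse part of Theorem \ref{main} was shown in Section 3. Central types in characteristic 2 are covered by Lemma \ref{W}(2). The rest of the proof consists of the following steps.

\begin{step}\label{s1}
\textsl{If the type is not central, then $M=W=W'$.}
\end{step}
\begin{step}\label{s2}
\textsl{If $\delta(\xi)\neq0\neq\delta(\eta)$ and $M$ is not commutative, then $M$ is one of $\N_1$, $\N_2$, $\N_3$, $\N_3^\times$.}
\end{step}
\begin{step}\label{s3}
\textsl{If exactly one of $\delta(\xi),\delta(\eta)$ is zero and $M$ is not commutative, then $M$ is one of $\N_1$, $\N_2$, $\N_4$, $\N_5$.}
\end{step}
\begin{step}\label{s4}
\textsl{If the type is central, $\ch\neq2$ and $\xi\neq4\eta$, then $M$ is commutative.}
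\end{step}
\begin{step}\label{s5}
\textsl{If the type is central, $\ch\ne2$, $\xi=4\eta$ and $M$ is not commutative, then $\ch=5$ and $\eta=\frac12$.}
\end{step}

\section{Proof of the theorems}
\subsection{Proof of Step \ref{s1}}
If $W=W'$, then Lemma \ref{W}(1) applies. If $M=\Sp\{a,b\}$, there is nothing to prove. So we may assume that $a\neq b$, and it suffices to reach one of these two conclusions.

If $\xi_L\eta_R\ne\xi_R\eta_L$, then \eqref{ab} and \eqref{ba} give $W=\Sp\{a,b,ab,ba\}=W'$.

Otherwise $\eta$ is a nonzero multiple of $\xi$. Then $\delta(\xi)\neq0\ne\delta(\eta)$, and
\[
\xi_R\,ab-\xi_L\,ba=-\delta(\xi)\lambda a,\qquad \xi_R\,ba-\xi_L\,ab=-\delta(\xi)\mu b.
\]
If $\sigma(\xi)\neq0$, solving these equations gives $M=\Sp\{a,b\}$.

It remains to treat $\sigma(\xi)=\sigma(\eta)=0$. In this case $\ch\ne2$. Put $u\circ v=\frac12(uv+vu)$ and $\psi=\varphi_b$. Then $b\circ u=\psi(u)b$ for every $u$, and similarly for $a$. Thus $\lambda a=a\circ b=\mu b$, so $\lambda=\mu=0$ and $ab=-ba$. We may assume that $ab\neq0$.

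Comparing components in $b\circ u=\psi(u)(n+x+y)$ for $u=n,x,y$, we obtain
\begin{gather*}
n\circ x=\psi(n)x=\psi(x)x,\qquad n\circ y=\psi(n)y,\qquad x\circ y=\psi(x)y,\\
(n+x)\circ y=\psi(y)y,\qquad x^2=\psi(x)n,\qquad y^2=\psi(y)(n+x).
\end{gather*}
Also $\psi(n)+\psi(x)+\psi(y)=1$, and $\xi_L\psi(x)+\eta_L\psi(y)=0$ by \eqref{ab}.

If $y=0$, then $x\neq0$ and $\psi(n)=\psi(x)=\psi(y)=0$, which is impossible. Hence $y\neq0$ and $\psi(n)+\psi(x)=\psi(y)=\frac12$. Then $\psi(x)\neq0$, so $x\ne0$, $\psi(n)=\psi(x)=\frac14$ and $\xi_L=-2\eta_L$. Since $\xi\neq\eta$, we have $\ch\neq3$.

Put $w=\eta_L^{-1}ab=y-2x=2x'-y'$. The formulas above and their counterparts for $b$ give
\[
2w^2=3n+x-2y=3n'+x'-2y'.
\]
Adding $w$, we get $3n-x-y=3a-6y'$. Therefore $y'$, $x'$ and $n'$ lie in $W$. By symmetry, $W=W'$.

\subsection{Proof of Step \ref{s2}}
Let $I$ be the span of all commutators. By Step \ref{s1}, $M(a,0)=\F n$, $M(a,\xi)=\F x$ and $M(a,\eta)=\F y$. The fusion rule gives $I\subset\F x+\F y$. Since $[a,x]=\delta(\xi)x$ and $[a,y]=\delta(\eta)y$, equality holds. By symmetry,
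\[
I=\F x+\F y=\F x'+\F y'\neq0.
\]
So $I$ is $b$-stable. By Lemma \ref{sep}(1) and $y^2=by-(\lambda a+n+x)y$, it is an ideal. The fusion rule now gives $x^2=0$ and $y^2\in\F x$, and likewise $x'^2=0$.

Modulo $I$, the elements $a$ and $b$ are nonzero idempotents with $ab\equiv\lambda a\equiv\mu b$. Hence either $\lambda=1$ and $n=0$, or $\lambda=\mu=0$ and $n^2=n\neq0$.

\begin{claim}
If $\lambda=1$ and $n=0$, then $M$ is $\N_1(\gamma)$ or $\N_2(\xi,\eta)$.
\end{claim}
\begin{proof}
If $\dim I=1$, then $b=a+z$ with $z\in M(a,\gamma)$, $\gamma\in\{\xi,\eta\}$ and $z^2=0$. From $b^2=b$ we get $\sigma(\gamma)=1$.

Let $\dim I=2$, and write $y^2=tx$, $xy=sy$ and $yx=s'y$. Then
\[
bx=\xi_Lx+s'y,\quad by=tx+(\eta_L+s)y,\quad xb=\xi_Rx+sy,\quad yb=tx+(\eta_R+s')y.
\]
On $I=\F x'\oplus\F y'$, left and right multiplication by $b$ have the traces $\xi_L+\eta_L$ and $\xi_R+\eta_R$. So $s=s'=0$. Now $b^2=b$ gives $\sigma(\eta)=1$ and $t=1-\sigma(\xi)$. Finally, $b(yb)=(by)b$ gives $t(\delta(\xi)-\delta(\eta))=0$.
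\end{proof}

\begin{claim}
If $\lambda=\mu=0$, then $M$ is $\N_3(\xi)^\times$ or $\N_3(\xi)$.
\end{claim}
\begin{proof}
First let $\dim I=1$. Then $b=n+z$ and $a=n'+kz$, where $k\in\F$, $z^2=0$ and $z\in M(a,\gamma)\cap M(b,\gamma')$ for some $\gamma,\gamma'\in\{\xi,\eta\}$. From $b^2=b$ we get $\sigma(\gamma')=1$, and symmetrically $\sigma(\gamma)=1$. By \eqref{ab} and \eqref{ba}, $\gamma_L=k\gamma'_R$ and $\gamma_R=k\gamma'_L$. Thus $k=1$ and
\begin{equation}\label{opp}
\gamma'=\gamma^{\op}\neq\gamma.
\end{equation}
It follows that $\eta=\xi^{\op}$ and $M=\N_3(\xi)^\times$.

Now let $\dim I=2$, and write $x'=sx+ty$. The even part of $x'^2=0$ is $t^2y^2=0$.

Suppose that $t=0$. Then $\F x=\F x'$ is an ideal by Lemma \ref{sep}(1). The first case applies to $M/\F x$ with $\gamma=\gamma'=\eta$, which contradicts \eqref{opp}.

Hence $y^2=0$, and $\F y$ is an ideal. Applying the first case to $M/\F y$, we find that $\sigma(\xi)=1$, that $\eta=\xi^{\op}$, and that $b$ has the eigenvalue $\eta$ on $I/\F y$. Thus $\F y=\F x'$. By symmetry, $\F x=\F y'$ is also an ideal. Therefore $I^2=0$, and $n$ acts on $I$ as $b$ does. So $M=\N_3(\xi)$ with $e=n$.
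\end{proof}

\subsection{Proof of Step \ref{s3}}
Write $\{\xi,\eta\}=\{\gamma,\theta\}$ with $\delta(\gamma)\neq0$ and $\theta\in\F$. Let $z,v$ be the $\gamma$- and $\theta$-components of $b$ with respect to $a$. Let $z',v'$ be those of $a$ with respect to $b$.

By \eqref{comm}, $z'=-z$. If $z=0$, then $a$ and $b$ commute with all of $M=W=W'$, and $M$ is commutative by Lemma \ref{W}(2). So $z\neq0$, and $z\in M(a,\gamma)\cap M(b,\gamma)$.

The space $\F z$ is an ideal with $z^2=0$. If $z=y$, this follows by taking the even part of $by=\eta_Ly$. If $z=x$, it follows from Lemma \ref{sep}(1), which also gives $xy=yx=0$. By Lemma \ref{W}(2), the quotient $J=M/\F z$ is commutative, and so it is of Jordan type $\theta$.

Suppose that $v=0$, as is always the case when $\ch=2$ by Lemma \ref{W}(2). Then $J$ is associative, so $v'=0$. From $b^2=b$ we get $\sigma(\gamma)=1$, and \eqref{ab} becomes $\lambda a+z=\mu b$. Hence $b=a+z$ and $M=\N_1(\gamma)$.

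From now on $v\neq0$ and $\ch\ne2$. Then Lemma \ref{hall} applies to $J$. In particular, $\lambda=\mu$.

\begin{claim}
If $\gamma=\eta$, then $M$ is $\N_4(\xi,\lambda,\eta)$ or $\N_2(\xi,\eta)$.
\end{claim}
\begin{proof}
Identify $J$ with the even part $\Sp\{a,n,x\}$, and put $c=b-y$. Then $M=J\oplus\F y$ and $y\in M(c,\eta)$. From $b^2=b$ we get $\sigma(\eta)=1$. Define $f_L,f_R$ on $J$ by $wy=f_L(w)y$ and $yw=f_R(w)y$.

The even part with respect to $b$ is a subalgebra complementary to $\F y$. It is therefore $\{w+g(w)y\mid w\in J\}$ for a linear form $g$ satisfying \eqref{der}. It contains $b=c+y$ and $a-y'=a+y$, so $g(a)=g(c)=1$.

Apply \eqref{der} to the pairs $(a,c)$, $(q,a)$ and $(a,q)$. This gives
\[
g(q)=1-2\xi,\qquad f_L(q)=\pi+(2\xi-1)\eta_R,\qquad f_R(q)=\pi+(2\xi-1)\eta_L.
\]
The pair $(q,q)$ then gives
\[
0=(1-2\xi)(\pi+2\xi-1)=(1-2\xi)(1-\xi)(\lambda-1).
\]
By Lemma \ref{hall}, $\xi=\frac12$ or $(\xi,\lambda)=(2,1)$.

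If $\dim J=3$, then $M=\N_4(\xi,\lambda,\eta)$. If $\dim J=2$, then $q=0$, so $\xi=\frac12$ and $\lambda=1$. In this case $x=c-a$ satisfies $x^2=xy=yx=0$, and $M=\N_2(\xi,\eta)$.
\end{proof}

\begin{claim}
If $\gamma=\xi$, then $M$ is $\N_4(\eta,1,\xi)$, $\N_2(\xi,\eta)$ or $\N_5(\xi)$.
\end{claim}
\begin{proof}
Since $x\in M(b,\xi)$, we have $nx=(1-\lambda)\xi_Lx$ and $xn=(1-\lambda)\xi_Rx$. Also $[n,y]\in\F x\cap\F y=0$, so $[b,y]=0$. By \eqref{ab},
\[
\eta y'=\lambda(a-b)+\sigma(\xi)x+\eta y.
\]
Taking the commutator with $b$ gives $(\sigma(\xi)-\lambda)\delta(\xi)x=0$. Hence $\lambda=\sigma(\xi)$ and
\[
\eta y'=\lambda(1-\lambda)a-\lambda n+(\eta-\lambda)y.
\]
By $b^2=b$, the component of $y^2$ in $M(a,\xi)$ is $(1-\lambda)x$. The component of $by'=\eta y'$ in $M(a,\xi)$ now gives
\[
(\eta-\lambda)(1-\lambda)=0.
\]

Let $\lambda=1$. Then $\Sp\{a,n,y\}$ is a subalgebra isomorphic to $J$, and $n$ and $y$ annihilate $x$ on both sides. With $c=b-x$, we have $q=(1-2\eta)a-\eta n$. By Lemma \ref{hall}, $\eta\in\{\frac12,2\}$. If $n\neq0$, then $M=\N_4(\eta,1,\xi)$. If $n=0$, then $q=0$, so $\eta=\frac12$ and $y^2=(c-a)^2=0$. In this case $M=\N_2(\xi,\eta)$.

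Let $\lambda=\eta$. Then $\eta=\frac12$ by Lemma \ref{hall}. So $\pi=-\frac14$, and $-4q$ is the identity of $J$. This element is the image of $a+2n$. Hence $e=2n$ is nonzero, and $e^2=e$ and $ey=ye=\frac12y$ hold in $J$. By the fusion rule they also hold in $M$. Moreover $x\in M(e,\xi)$, and $b^2=b$ gives $y^2=\frac14(a+e)+\frac12x$. Thus $M=\N_5(\xi)$.
\end{proof}

\subsection{Proof of Step \ref{s4}}
In this and the next subsection, we use the notation of Subsection \ref{useful}. Put
\begin{gather*}
V=\Sp\{a_i\mid i\in\Z\},\qquad P_m=\Sp\{p_{i,l}\mid 1\le i\le m,\ l\in\Z\},\qquad K_m=V+P_m,\\
F_m^t=\Sp\{a_s\mid |s-t|\le m\}+P_m,\qquad F_m=F_m^0.
\end{gather*}
The union $K$ of the $K_m$ is the span of all products $a_sa_t$. Define
\[
Z=\{u\in K\mid uK\subset K,\ [u,K]=0\}.
\]
Both $K$ and $Z$ are $G$-invariant. If $Z=K$, then $K$ is a commutative subalgebra containing the generators. So it suffices to prove that $Z=K$.

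\begin{claim}\label{fixed}
Suppose that $K$ is $a_t$-stable for every $t$. Then $V\subset Z$, and $G$ fixes no nonzero vector of $K/Z$. In particular, $K_2\subset Z$.
\end{claim}
\begin{proof}
The inclusion $V\subset Z$ is clear. Let $u\in K$ be fixed by $G$ modulo $Z$, and let $s,t\in\Z$. Then $u\equiv u^+$ modulo $Z$, where $u^+=\frac12(u+\tau_tu)$.

The element $u^+$ is a sum of elements of $K$ lying in $\F a_t$, $M(a_t,0)$ and $M(a_t,\xi)$. By Lemma \ref{sep}, each component of $a_s$ with respect to $a_t$ commutes with $u^+$, and its product with $u^+$ lies in $K$. The same is then true of $a_ta_s$. Hence $u$ commutes with $a_ta_s$ and $u(a_ta_s)\in K$. As $s$ and $t$ were arbitrary, $u\in Z$.
\end{proof}

\begin{claim}\label{filt}
Let $\xi\neq2\eta$. Then $F_m$ is $a_0$-stable for every $m$, so the hypothesis of Claim \ref{fixed} holds. If $\xi=4\eta$, then moreover
\begin{align}
a_0p_{m,l}&\in3\eta^2r_m+F_{m-1}+P_m&&(m\geq1,\ l\in\Z),\label{lead}\\
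p_{i,0}p_{j,0}&\in\tfrac{3\eta^2}4(p_{m,i}+p_{m,-i}-4p_{m,0})+F_{m-1}&&(i,j\ge1,\ i+j=m).\label{pp}
\end{align}
\end{claim}
\begin{proof}
We use induction on $m$, at all axes $a_t$ simultaneously. The space $F_0=\F a_0$ is stable. The products $a_0a_s$ with $|s|\leq m$ lie in $F_m$, and $a_0p_{m,0}$ is given by \eqref{ap}. It remains to consider $a_0p_{m,i}$, where $m=i+j$ with $i,j\geq1$.

Put $w=p_{m,i}+p_{m,-i}$. This element is even, and $4r_ir_j\equiv w$ modulo $F_{m-1}$. By induction, $a_{\pm i}p_{j,0}\in F_j^{\pm i}$ and $a_{\pm j}p_{i,0}\in F_i^{\pm j}$. As $T_{ij}$ is even, it follows that
\[
T_{ij}\in hr_m+F_{m-1}\quad\text{for some }h\in\F.
\]
When $\xi=4\eta$, the inductive hypothesis \eqref{lead} allows us to take $h=\frac32\eta^2$.

Since $F_{m-1}$ is $a_0$-stable, \eqref{I} gives $(\xi-2\eta)w_\xi\equiv8hx_m$ modulo $F_{m-1}$. Thus $w_\xi\in F_m$ by \eqref{xi}. Furthermore,
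\[
a_0p_{m,i}=\half a_0w+\tfrac\eta2(p_{m,i}-p_{m,-i})\in\tfrac\xi2w_\xi+\F a_0+P_m.
\]
So $F_m$ is stable.

If $\xi=4\eta$, then $w_\xi\equiv6\eta x_m\equiv\frac32(p_{m,0}+\eta r_m)$ modulo $F_{m-1}$. This proves \eqref{lead}, and substitution in \eqref{II} proves \eqref{pp}.
\end{proof}

We shall need two explicit products. The first comes from \eqref{ap} at $a_1$ and $a_{-1}$, and the second from the definition of $p_{2,1}$:
\begin{align}
r_1p_1&=(\xi-\eta)\big(p_1+\tfrac\eta2(a_0+r_2)\big)+\big((1-\xi)\mu+\eta(\xi-\eta-1)\big)r_1,\label{r1p1}\\
r_1^2&=\half p_{2,1}+(\eta+\half)r_1.\label{r1r1}
\end{align}
The next two claims complete Step \ref{s4}. Their spanning arguments adapt those of \cite{r14} and \cite{y20,fms2}, respectively.

\begin{claim}
If $\xi\neq2\eta$ and $\xi\ne4\eta$, then $Z=K$.
\end{claim}
\begin{proof}
By \eqref{I} and \eqref{r1p1}, $(\xi-2\eta)(r_1^2)_\xi\equiv\eta(\xi-\eta)x_2$ modulo $F_1$. Then \eqref{II} and \eqref{xi} give
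\[
p_1^2\in\frac{\eta(\xi-\eta)^2(\xi-4\eta)}{2(\xi-2\eta)}\,r_2+F_1+P_2.
\]
The coefficient is nonzero. Comparing this with the same formula at $a_1$, we get $a_3\in F_2$ and $a_{-2}\in F_2^1$.

So $F_2=F_2^1$, and this space is stable under $a_0$ and $a_1$. It is therefore $G$-invariant, contains $V$, and is stable under every $a_t$. Hence $K=F_2\subset K_2\subset Z$.
\end{proof}

\begin{claim}
If $\xi=2\eta$, then $Z=K$.
\end{claim}
\begin{proof}
The space $F_1$ is $a_0$-stable by \eqref{ap}. So \eqref{I} and \eqref{r1p1} give $x_2\in F_1$, that is, $p_{2,0}+\eta r_2\in F_1$. At $a_1$ this reads
\begin{equation}\label{p21}
p_{2,1}+\tfrac\eta2(a_3+a_{-1})\in\Sp\{a_0,a_1,a_2,p_1\}.
\end{equation}
Thus $P_2\subset V+\F p_1$.

Applying $1-\tau_0$ to \eqref{p21} shows that $a_{-3}\in\Sp\{a_{-2},\dots,a_3\}$. Symmetrically, $a_4$ lies in this span. So the span is $G$-invariant and equals $V$.

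By \eqref{r1r1} and \eqref{p21}, the even element $r_1^2$ lies in $-\frac\eta4r_3+\Sp\{a_0,r_1,r_2,p_1\}$. Hence \eqref{II} and \eqref{xi} give
\[
p_1^2\equiv\tfrac{\eta^3}{2}x_3\equiv\tfrac{\eta^2}4p_{3,0}\pmod{V+\F p_1}.
\]
Therefore the $G$-invariant space $U=V+\F p_1+\F p_1^2$ equals $V+\F p_1+\F p_{3,0}$. This description, together with \eqref{ap} and $V=\Sp\{a_{-2},\dots,a_3\}$, shows that $U$ is $a_0$-stable. By symmetry it is $a_1$-stable, and so it is stable under every $a_t$.

Thus $K=U$. Since $G$ fixes $p_1$ and $p_1^2$, Claim \ref{fixed} gives $Z=K$.
\end{proof}

\subsection{Proof of Step \ref{s5}}
Let $\xi=4\eta$. Then $\ch\neq3$, because $\xi\ne\eta$. Suppose that $Z\neq K$, and let $m$ be minimal with $K_m\not\subset Z$. By Claims \ref{fixed} and \ref{filt}, $m\geq3$.

Let $\bar p_l$ be the image of $p_{m,l}$ in $K/Z$, and put $u_l=\bar p_{l+1}-\bar p_{l-1}$. If all $u_l$ were zero, then $G$ would fix every $\bar p_l$, and Claim \ref{fixed} would give $K_m\subset Z$. So some $u_l$ is nonzero.

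The following recurrence argument is modelled on the treatment of the type $(2,\frac12)$ in \cite{y20,fm}.

\begin{claim}
We have $\ch=5$, and $u_{t+1}+u_{t-1}=4u_t$ for all $t$.
\end{claim}
\begin{proof}
Let $i\in\{1,2\}$ and $j=m-i$. By \eqref{pp} at $a_t$, the image of $p_{i,t}p_{j,t}$ in $K/Z$ is $\frac34\eta^2f_i(t)$, where
\[
f_i(t)=\bar p_{t+i}+\bar p_{t-i}-4\bar p_t.
\]
The involution $\tau_{t+j}$ fixes both $p_{i,t}$ and $p_{j,t}$, and it sends $\bar p_l$ to $\bar p_{2t-2i-l}$. Hence $f_i(t)=f_i(t-2i)$ for all $t$.

For $i=1$, this is the stated recurrence. The recurrence gives $\bar p_{t+2}-\bar p_{t-2}=4u_t$, so the case $i=2$ becomes $u_{t+2}+u_{t-2}=4u_t$. But the recurrence also gives $u_{t+2}+u_{t-2}=14u_t$. So $10u_t=0$ for all $t$.
\end{proof}

\begin{claim}\label{indep}
The axes $a_{-1},a_0,a_1,a_2$ are linearly independent modulo $P_2$.
\end{claim}
\begin{proof}
Suppose that $\sum_{s=-1}^kc_sa_s\in P_2$ with $k\leq2$ and $c_k\neq0$. Multiply by $a_{k-m}$. For $-1\le s<k$, we have $0\le s-(k-m)\leq m-1$, so $a_{k-m}a_s\in K_{m-1}$. Also $a_{k-m}P_2\subset K_2$ by Claim \ref{filt}. Hence $\bar p_k=0$.

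Applying $G$, we get $\bar p_l=0$ for all $l\equiv k\pmod2$. So $u_t=0$ for all $t$ of one parity. The recurrence then gives $u_t=0$ for all $t$, a contradiction.
\end{proof}

\begin{claim}
$\eta=\frac12$.
\end{claim}
\begin{proof}
Recall that $n=n_1$ and $x=x_1$, and write $r=r_1$ and $p=p_1$. Expanding \eqref{rp} and keeping the terms in $x$, we obtain
\begin{align}
(r^2)_\xi&=2nx+8\eta\lambda x,\label{e1}\\
(rp)_\xi&=2\eta\,nx+4\eta\big((1+2\eta)\lambda-\eta\big)x,\label{e2}\\
p^2&\in2\eta\,rp+3\eta^2r^2-16\eta^2nx+16\eta^2\big((1-4\eta)\lambda-\eta\big)x+\F a_0.\label{e3}
\end{align}
Comparison of \eqref{e2} with \eqref{r1p1} gives
\begin{equation}\label{nx}
2\eta\,nx=\tfrac32\eta^2x_2+\kappa x,\qquad \kappa=16\eta^2-\eta+(1-4\eta)\mu-4\eta(1+2\eta)\lambda.
\end{equation}
Substitute \eqref{r1p1}, \eqref{r1r1}, \eqref{nx} and \eqref{xi} in \eqref{e3}. The terms in $r_2$ cancel, and
\[
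p^2\in\tfrac32\eta^2\big(p_{2,1}-2p_{2,0}+(8\lambda+1-18\eta)r\big)+f(\lambda,\mu)p+\F a_0,
\]
where $f(\lambda,\mu)=2\eta^2+4\eta(1-4\eta)\lambda-2\kappa$.

The same formula at $a_1$ has $\lambda$ and $\mu$ exchanged, $p_{2,0}$ and $p_{2,1}$ exchanged, and $r,a_0$ replaced by $\frac12(a_0+a_2),a_1$. Subtract the two formulas and use Claim \ref{indep}. The coefficients of $a_{-1}$ and $a_2$ give
\[
\lambda=\mu=\tfrac18(18\eta-1).
\]
The coefficients of $a_0$ and $a_1$ also vanish, and what remains is $p_{2,0}=p_{2,1}$.

Now $(p_{2,0})_\xi=3\eta x_2$. On the other hand, \eqref{r1r1}, \eqref{e1} and \eqref{nx} give
\[
(p_{2,1})_\xi=3\eta x_2+\big(2\kappa/\eta+16\eta\lambda-2\eta-1\big)x.
\]
By \eqref{xi} and Claim \ref{indep}, $x\neq0$. Therefore
\[
0=30\eta^2-3\eta+2(1-8\eta)\lambda=-\tfrac14(2\eta-1)(12\eta-1).
\]
These two roots also occur in the symmetric commutative case \cite{y20}. In characteristic 5 they coincide, so $\eta=\frac12$.
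\end{proof}

This proves Step \ref{s5}, and hence Theorem \ref{main}.

\subsection{Proof of Theorem \ref{wild}}
We use the following result of \cite[Section 2]{fm}. In characteristic 5 there is a commutative axial algebra $\HH$ of Majorana type $(2,\frac12)$, generated by $a_0,a_1$ and admitting a flip, with basis
\[
a_i\ (i\in\Z),\qquad p_{j,0}\ (j\geq1),\qquad p_{3k,1},\ p_{3k,2}\ (k\geq1).
\]
In $\HH$, the element $p_{j,l}$ is independent of $l$ if $3\nmid j$, and depends only on $l$ modulo 3 if $3\mid j$. The maps $\tau_0$, $\tau_1$ and the flip permute this basis. They act on $p_{3,l}$ by $l\mapsto-l$, $l\mapsto2-l$ and $l\mapsto1-l$, respectively.

Put $C=A/L$ and $c_0=1+L$. Define a linear map $\Phi:\HH\to A$ by
\[
\Phi(a_i)=\half,\qquad \Phi(p_{1,0})=t_1,\qquad \Phi(p_{2,0})=t_2,
\]
and by $\Phi=0$ on the other basis vectors. Let $\omega$ be the alternating form on $\HH$ with $\omega(p_{3,l},p_{3,l+1})=1$ for all $l$, which vanishes on all other unordered pairs of basis vectors. On $M_L=\HH\oplus C$, define
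\[
(u+c)\cdot(v+d)=uv+\omega(u,v)c_0+\Phi(u)d+\Phi(v)c\qquad(u,v\in\HH,\ c,d\in C).
\]
Each of $\tau_0$, $\tau_1$ and the flip preserves $\Phi$ and changes the sign of $\omega$. So each extends to an automorphism of $M_L$ acting as $-1$ on $C$.

For $t=0,1$, the idempotent $a_t$ commutes with all of $M_L$. It acts on $\HH$ as before, and on $C$ as $\frac12$. Thus $M_L(a_t,\frac12)$ is the $(-1)$-eigenspace of the extended $\tau_t$. The fixed subalgebra of $\tau_t$ is the even part of $\HH$. Its product is unchanged, because $\omega$ vanishes on it. Hence $a_t$ is an axis of $M_L$.

The subalgebra generated by $a_0$ and $a_1$ is invariant under $\tau_0$ and $\tau_1$. So it contains all $a_i$ and all $p_{j,l}$, and hence the subspace $\HH$. It also contains $[p_{3,0},p_{3,1}]=2c_0$, and therefore $Ac_0=C$. Thus $a_0$ and $a_1$ generate $M_L$. All commutators lie in $\F c_0$, which proves (1).

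An isomorphism preserving the generators preserves all $a_i$, all $p_{j,l}$ and $c_0$. It therefore preserves the annihilator $L$ of $c_0$ in $A$. This proves (2).

\subsection{Proof of Corollary \ref{many}}
By Theorem \ref{main}, any two axes $a,b$ generate a commutative subalgebra. So $\delta(\xi)x=\delta(\eta)y=0$ by \eqref{comm}. If $\ch=2$, or if $\delta(\xi)\neq0\neq\delta(\eta)$, then $x=y=0$. Distinct axes then annihilate each other, and $M$ is a direct sum of copies of $\F$.

Let $\ch\neq2$ and $\delta(\xi)\ne0=\delta(\eta)$. Then $x=0$, so $ab\in\Sp\{a,b,\tau_a(b)\}$ for all axes $a,b$. Hence the axes span $M$. It follows that $M$ is commutative and that $M(a,\xi)=0$.

Finally, let $\ch\neq2$ and $\delta(\eta)\neq0=\delta(\xi)$. Then $y=0$, so $\tau_a$ fixes every axis and $M(a,\eta)=0$. The map which negates $M(a,\xi)$ and fixes $\F a\oplus M(a,0)$ is now an automorphism. The preceding argument applies with this map in place of $\tau_a$.

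\end{document}
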